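\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Maximum Empty Convex Bodies and the\\ Danzer--Rogers Problem in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Danzer and Rogers asked for the largest volume $v_d(n)$ of an empty convex body that is guaranteed to exist amidst $n$ points in $[0,1]^d$. We show that $v_d(n)=2^{d+O(\log d)}/n$ for all $n$ between $(2d)^{2d}$ and $\exp(d^2 2^{d/2})$. Throughout this doubly exponential range, the upper and lower bounds differ by a factor $O(d^3)$ that does not depend on $n$, and random points are optimal up to that factor. If the body may contain $k\geq \ln n$ points, we obtain the same accuracy for all large $n$. For fixed $d$, $k=0$ and $n\to\infty$, the problem remains open.

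We also compute a $(1-\eps)$-approximation of the largest convex body with at most $k$ interior points in $O(n^d)$ time, for fixed $d$ and $\eps$. This answers two questions of Dumitrescu, Har-Peled and T\'oth.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $S$ be a set of $n$ points in the cube $Q=[0,1]^d$, $d\geq 2$. A convex body is \emph{$k$-light} if at most $k$ points of $S$ lie in its interior, and \emph{empty} if it is $0$-light. Write $v(S,k)$ for the supremum of the volumes of the $k$-light convex bodies in $Q$, and put
\[
v_d(n,k)=\inf\{v(S,k): S\subset Q,\ |S|=n\},\qquad v_d(n)=v_d(n,0).
\]
Estimating $v_d(n)$ is the problem of Danzer and Rogers; see the survey~\cite{Ad22}. It is the finite form of Danzer's question whether a set of bounded density in $\RR^d$ can meet every convex body of unit volume~\cite{BW71,SW16}. It also motivated the work of Dumitrescu, Har-Peled and T\'oth~\cite{DHT} on Steiner convex partitions, which is our starting point.

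The standard bounds have the form $a_d\leq n\,v_d(n)\leq b_d\ln n$. Averaging over the tiles of the partition in~\cite{DHT} gives $a_d=d-o(1)$ for large $n$. The usual upper bound replaces a convex body by an inscribed ellipsoid, box or simplex, at a cost of $d^{\Theta(d)}$ in $b_d$. So there are two gaps, one logarithmic in $n$ and one superexponential in $d$. We reduce both together to a factor $O(d^3)$, for $n$ up to doubly exponential in $d$. The letter $C$ denotes absolute constants.

\paragraph{Largest empty convex body.}
Our main result is the following.

\begin{theorem}\label{thm:main}
For every $d\geq 2$ and $n\geq (2d)^{2d}$,
\[
\tfrac14\, 2^d\ \leq\ n\,v_d(n)\ \leq\ C\left(d^3\,2^d+d\,2^{d/2}\ln n\right).
\]
In particular, $v_d(n)=2^{d+O(\log d)}/n$ whenever $(2d)^{2d}\leq n\leq\exp(d^2 2^{d/2})$. Moreover, $\liminf_{n\to\infty} n\,v_d(n)\geq 2^{d-1}$ for every $d\geq 2$.
\end{theorem}

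Rescaling the last statement shows that a set meeting every convex body of unit volume in $\RR^d$ has lower density at least $2^{d-1}$. We stress that Theorem~\ref{thm:main} does not decide the conjecture that $n\,v_d(n)\to\infty$ for fixed $d$. It does show that such growth cannot exceed our lower bound by more than $O(d^3)$ before $n$ is doubly exponential in $d$.

\paragraph{Outliers and random points.}
One function governs both $k$-light bodies and the holes of random sets. Define
\begin{equation}\label{eq:phi}
\Phi_d(x)=\min_{0<t<1}\ t^{-d}\max\left\{x,\,(1-t^2)^{-d/2}\right\}
=\begin{cases}2^d, & 0\leq x\leq 2^{d/2},\\[2pt]
x\,(1-x^{-2/d})^{-d/2}, & x\geq 2^{d/2}.\end{cases}
\end{equation}
The minimum is attained at $t^2=1/2$ in the first case and at $t^2=1-x^{-2/d}$ in the second. The function $\Phi_d$ is nondecreasing. It satisfies $\Phi_d(\lambda x)\leq\lambda\Phi_d(x)$ for $\lambda\geq1$, and $\Phi_d(x)\leq\max\{2^d,2^{d/2}x\}$.

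\begin{theorem}\label{thm:light}
For all integers $d\geq2$, $k\geq0$ and $n\geq(2d)^{2d}(k+1)$,
\[
\tfrac1{16}\,\Phi_d(k)\ \leq\ n\,v_d(n,k)\ \leq\ Cd^3\,\Phi_d(k+\ln n).
\]
Hence the two bounds are within a factor $O(d^3)$ of each other whenever $k\geq\ln n$.
\end{theorem}

\begin{theorem}\label{thm:random}
Let $d\geq 2$, and let $S$ consist of $n\geq(2d)^{4d}$ independent uniform points in $Q$. With probability at least $1-C/n$,
\[
\tfrac1{64}\,\Phi_d(\ln n)\ \leq\ n\,v(S,0)\ \leq\ Cd^3\,\Phi_d(\ln n).
\]
\end{theorem}

\paragraph{Approximating the largest body.}
In~\cite{DHT}, a $(1-\eps)$-approximation of $v(S,0)$ is computed in $O(n^2)$ time in the plane and in $O(n^{1+d(d-1)/2}\log^d n)$ time for $d\geq 3$, with $d$ and $\eps$ fixed. Question~(3) of that paper conjectures that the exponent can be lowered to $O(d)$, and Question~(4) asks about outliers. We answer both, and for $d\geq 3$ the dependence on $\eps$ is unchanged.

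\begin{theorem}\label{thm:alg}
Fix $d\geq2$. Given $n$ points in $Q$, an integer $0\leq k<n$ and $0<\eps\leq 1/2$, a $k$-light polytope in $Q$ of volume at least $(1-\eps)\,v(S,k)$ can be computed in time
\[
\exp\left(O\left(\eps^{-d(d-1)/(d+1)}\log\eps^{-1}\right)\right)\cdot\frac{n^d}{(k+1)^{d-1}}.
\]
\end{theorem}

\paragraph{Related work.}
Bambah and Woods~\cite{BW71} constructed sets with $O(T^d\log^{d-1}T)$ points in the ball of radius $T$ that meet all convex bodies of unit volume. Solomon and Weiss~\cite{SW16} improved this to $O(T^d\log T)$. Peres and Yang~\cite{PY26} recently proved that the largest hole amidst $n$ random points has volume $(1+o(1))\,d\ln n/n$ when $d$ is fixed. Theorem~\ref{thm:random} is less precise in that limit, but it is uniform in $d$. It shows that $n\,v(S,0)$ is essentially independent of $n$ until $\ln n$ reaches $2^{d/2}$.

Axis-parallel boxes behave differently. For them, Bukh and Chao~\cite{BC22} proved that the answer lies between $\Omega(d/n)$ and $O(d^2\log d/n)$ for large $n$.

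Several of our ingredients are classical. The lower bound uses the balls with a common endpoint of a diameter that Elekes~\cite{El86} introduced to bound volumes of convex hulls. The upper bound uses a theorem of Macbeath~\cite{Ma51} and random coverings of the sphere, as in Rogers~\cite{Ro63}. The volume of a polytope with exponentially many vertices in a ball was studied by B\'ar\'any and F\"uredi~\cite{BF88}. Approximating general bodies by such polytopes~\cite{Ba14,Na19} and taking a union bound would already give $b_d=2^{O(d)}$. The point here is that the upper and lower bounds meet at base $2$, and that $\ln n$ enters only through a separate, smaller term.

For the algorithm, we follow the scheme of~\cite{DHT} and change the enumeration of bounding boxes. A count with the exponent $d$, up to logarithmic factors, also appears in~\cite{PY26}.

\section{Combinatorial bounds}\label{sec:bounds}

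This section contains the proofs of Theorems~\ref{thm:main}--\ref{thm:random}. Let $B$ be the Euclidean unit ball and let $\kappa_d=\vol(B)$. We use the standard estimates
\[
\kappa_d\geq(2/\sqrt d)^d \qquad\text{and}\qquad \kappa_{d-1}/\kappa_d\geq\sqrt{d/(2\pi)}.
\]
We also use the Chernoff bound: a binomial or Poisson variable with mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$.

\subsection{Upper bounds}

Every large convex body contains a fairly large polytope with a controlled number of vertices, and a random set leaves no such polytope light. We need the following theorem.

\begin{lemma}[Macbeath~\cite{Ma51}]\label{lem:macbeath}
Let $m\geq d+1$. If $B$ contains a polytope with at most $m$ vertices and volume $\phi\,\vol(B)$, then every convex body $K\subset\RR^d$ contains a polytope with at most $m$ vertices and volume at least $\phi\,\vol(K)$.
\end{lemma}

\begin{lemma}\label{lem:inscribed}
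Let $1/\sqrt2\leq t<1$ and $m=\lceil 3d^{3/2}\ln(9d)\,(1-t^2)^{-d/2}\rceil$. Every convex body $K\subset\RR^d$ contains a polytope with at most $m$ vertices and volume at least $\frac12t^d\,\vol(K)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:macbeath} we may take $K=B$. For a unit vector $u$, the spherical cap $\{x\in\partial B:\ip xu\geq t\}$ has area at least that of its flat base. Its normalized measure is therefore
\[
\mu\geq\frac{\kappa_{d-1}(1-t^2)^{(d-1)/2}}{d\,\kappa_d}\geq\frac{(1-t^2)^{d/2}}{\sqrt{2\pi d}}.
\]
Put $\delta=1/(4d)$ and take a $\delta$-net of $\partial B$ of size at most $(1+2/\delta)^d\leq(9d)^d$. Choose $m$ independent uniform points on $\partial B$. Since $(9d)^de^{-m\mu}<1$, with positive probability they hit the cap of every net point. Their convex hull then has support function at least $t-\delta$, so it contains $(t-\delta)B$. Finally, $(t-\delta)^d\geq t^d(1-\sqrt2\,\delta d)\geq t^d/2$.
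\end{proof}

A union bound over polytopes with vertices on a grid would cost about $md\ln n$ in the exponent. The next lemma replaces this by $O(md\ln d+d\ln n)$, because only $d+1$ of the vertices are free to move over the whole cube. As in the double sampling argument of Haussler and Welzl~\cite{HW87}, we show that one bad set forces many witnesses.

\begin{lemma}\label{lem:witness}
Let $m\geq d+1$ and $k\geq0$, and define $a$ by
\[
na=4k+16(d+2)\ln n+48\,dm\ln(2d).
\]
If $S$ consists of $n$ independent uniform points in $Q$, then with probability at least $1-1/n$, no polytope in $Q$ with at most $m$ vertices and volume at least $a$ is $k$-light.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the set of tuples $x=(x_1,\dots,x_m)\in Q^m$ with $a/2\leq\vol(\conv\,x)\leq a$. Let $Y$ be the Lebesgue measure of the set of $x\in\mathcal T$ for which $\conv\,x$ is $k$-light.

We first bound the measure of $\mathcal T$. In a tuple $x\in\mathcal T$, choose $d+1$ entries $y_0,\dots,y_d$ that span a simplex $\Delta$ of maximum volume. By maximality, the barycentric coordinates of every other entry are at most $1$ in absolute value. Hence the other entries lie in the parallelotope
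\[
\Big\{y_0+\sum_{i=1}^d\lambda_i(y_i-y_0):|\lambda_i|\leq1\Big\},
\]
whose volume is $2^dd!\,\vol(\Delta)\leq(2d)^da$. There are at most $m^{d+1}$ choices of indices, and $Q^{d+1}$ has measure $1$. So $\mathcal T$ has measure at most $m^{d+1}((2d)^da)^{m-d-1}$.

For a fixed $x\in\mathcal T$, the expected number of points in $\conv\,x$ is at least $na/2\geq2k$. Thus $\conv\,x$ is $k$-light with probability at most $e^{-na/16}$, and Fubini's theorem gives
\begin{equation}\label{eq:EY}
\mathbb E\,Y\leq m^{d+1}\big((2d)^da\big)^{m-d-1}e^{-na/16}.
\end{equation}

Now suppose that some polytope $P=\conv\{p_1,\dots,p_m\}\subseteq Q$ of volume at least $a$ is $k$-light; the $p_i$ need not be distinct. After shrinking $P$, we may assume that $\vol(P)=a$. Take the centroid of $P$ as the origin, so that $-P\subseteq dP$, and write $h$ for the support function of $P$. Put $\eta=1/(2d(d+1))$, and choose arbitrary points
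\[
x_i\in(1-\eta)p_i+\eta P,\qquad i=1,\dots,m.
\]
Then $\conv\,x\subseteq P$, so $\conv\,x$ is $k$-light. For any direction $u$, an index $i$ with $\ip{p_i}u=h(u)$ satisfies
\[
\ip{x_i}u\geq(1-\eta)h(u)-\eta\,h(-u)\geq\Big(1-\frac1{2d}\Big)h(u).
\]
Hence $\conv\,x\supseteq(1-\frac1{2d})P$, and this homothet has volume at least $a/2$. All these tuples belong to $\mathcal T$, so $Y\geq(\eta^da)^m$.

By Markov's inequality and~\eqref{eq:EY}, the event $Y\geq(\eta^da)^m$ has probability at most
\[
(m/a)^{d+1}(2d/\eta)^{dm}e^{-na/16}.
\]
Here $m/a\leq n$ and $2d/\eta\leq(2d)^3$. By the choice of $a$, the probability is at most $1/n$.
\end{proof}

\paragraph{Proof of the upper bounds.}
Fix $t\in[1/\sqrt2,1)$. Take $m$ from Lemma~\ref{lem:inscribed} and $a$ from Lemma~\ref{lem:witness}. A convex body of volume at least $2t^{-d}a$ contains a polytope with at most $m$ vertices and volume at least $a$. So a random set $S$ satisfies, with probability at least $1-1/n$,
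\begin{equation}\label{eq:upper}
n\,v(S,k)\leq2t^{-d}na\leq C\,t^{-d}\left(k+d\ln n+d^{5/2}\ln^2(2d)\,(1-t^2)^{-d/2}\right).
\end{equation}
Note that $\ln^2(2d)=O(\sqrt d)$. Taking $k=0$ and $t^2=1/2$ gives the upper bound of Theorem~\ref{thm:main}. Taking the $t$ that attains the minimum in~\eqref{eq:phi} for $x=k+\ln n$ gives the upper bounds of Theorems~\ref{thm:light} and~\ref{thm:random}.

\subsection{Lower bounds}

We start with a ball and cut off each point of $S$ by the hyperplane through it perpendicular to the radius. Points near the center are expensive to cut off, and these are the ones kept as outliers. For a center $o$ and radii $0\leq s<\rho$, let
\[
K(o)=\{o+z:\ |z|\leq\rho,\ \ \ip z{p-o}\leq|p-o|^2\text{ for all }p\in S\text{ with }|p-o|>s\}.
\]
This is a convex body. Every $p\in S$ with $|p-o|>s$ lies on its own cutting hyperplane. So the only points of $S$ that can be interior to $K(o)$ are those in the \emph{core} $o+sB$. For $|z|\leq\rho$, the point $o+z$ is cut off exactly when $S$ meets $o+L(z)$, where
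\[
L(z)=\{x:\ |x|>s,\ |x|^2<\ip xz\}\subseteq\rho B\setminus sB.
\]
Write $V=\kappa_d\rho^d$.

\begin{lemma}\label{lem:lens}
Let $|z|\leq\rho$. If $s=0$, then $\vol(L(z))=2^{-d}\kappa_d|z|^d$. If $s=t\rho$ with $1/2\leq t^2<1$, then $\vol(L(z))\leq V\,t^d(1-t^2)^{d/2}$.
\end{lemma}

\begin{proof}
For $s=0$, the set $L(z)$ is the open ball with diameter $[0,z]$. In the second case we may assume $|z|=\rho$, since lengthening $z$ enlarges $L(z)$. For $x\in L(z)$ we have $\ip xz>|x|^2>t^2\rho^2$. As $1-2t^2\leq0$,
\[
|x-t^2z|^2=|x|^2-2t^2\ip xz+t^4\rho^2\leq(1-2t^2)|x|^2+t^4\rho^2\leq t^2(1-t^2)\rho^2 .
\]
So $L(z)$ lies in a ball of radius $\rho\,t\sqrt{1-t^2}$.
\end{proof}

\paragraph{Empty bodies.}
Let $S\subset Q$ be arbitrary. Choose $o$ uniformly in $[\rho,1-\rho]^d$, so that $K(o)\subseteq Q$, and put $w=(1-2\rho)^d$. For every measurable set $A$,
\begin{equation}\label{eq:avg}
\mathbb E\,|S\cap(o+A)|\leq n\,\vol(A)/w.
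\end{equation}
If $V\leq(2d^2)^{-d}$, then the estimate for $\kappa_d$ gives $\rho\leq1/(4d)$, and so $w\geq1/2$.

Take $s=0$. Almost surely $o\notin S$, and then $K(o)$ is empty. By Lemma~\ref{lem:lens} and~\eqref{eq:avg},
\[
\mathbb E\,\vol(K(o))\geq V-\frac n{2^dw}\int_{\rho B}\kappa_d|z|^d\,dz=V-\frac{nV^2}{2^{d+1}w}.
\]
If $n\geq(2d)^{2d}$, choose $V=2^{d-1}/n\leq(2d^2)^{-d}$. The right side is then at least $V/2=2^d/(4n)$. If instead $V=2^d/n$ and $n\to\infty$, then $w\to1$ and the right side is $(2^{d-1}-o(1))/n$. This completes the proof of Theorem~\ref{thm:main}.

\paragraph{Bodies with outliers.}
For $k\leq2^{d/2}$, the lower bound of Theorem~\ref{thm:light} follows from Theorem~\ref{thm:main}. For $k>2^{d/2}$, put
\begin{equation}\label{eq:param}
t^2=1-k^{-2/d},\qquad s=t\rho,\qquad V=\frac{\Phi_d(k)}{8n}=\frac{k}{8n\,t^d}.
\end{equation}
The core has volume $k/(8n)$, and $\vol(L(z))\leq1/(8n)$ by Lemma~\ref{lem:lens}. The hypothesis on $n$ gives $V\leq(2d^2)^{-d}$, hence $w\geq1/2$.

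By~\eqref{eq:avg}, the core contains at most $k/4$ points on average, and the expected volume cut off from $o+\rho B$ is at most $V/4$. So the core contains more than $k$ points with probability at most $1/4$, and more than $V/2$ is cut off with probability at most $1/2$. For some $o$ neither happens. Then $K(o)$ is $k$-light and has volume at least $\Phi_d(k)/(16n)$. This completes the proof of Theorem~\ref{thm:light}.

\paragraph{Random points.}
Put $x=\frac14\ln n$. If $x\leq2^{d/2}$, Theorem~\ref{thm:main} gives $n\,v(S,0)\geq\Phi_d(x)/4\geq\Phi_d(\ln n)/16$. Otherwise use the parameters~\eqref{eq:param} with $x$ in place of $k$; we look for a center whose core is empty.

Couple $S$ with a Poisson process $\Pi$ of intensity $2n$ on $Q$, so that $S\subseteq\Pi$ except with probability $e^{-n/4}$. Define $K(o)$ with $\Pi$ in place of $S$. Since $V\leq2^{d/2}x/n$, $x\leq n^{1/4}$ and $n\geq(2d)^{4d}$,
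\[
(4\rho)^{-d}=\frac{\kappa_d}{4^dV}\geq\frac{n}{(2\sqrt{2d})^d\,x}\geq n^{1/2}.
\]
Hence $Q$ contains at least $n^{1/2}$ balls $o+\rho B$ with disjoint interiors.

In each ball, the core misses $\Pi$ with probability $e^{-x/4}=n^{-1/16}$. The volume cut off depends only on the points in the ball outside the core, so it is independent of this event. Its mean is at most $V/4$, so it is at most $V/2$ with probability at least $1/2$. Different balls are independent. Therefore, except with probability $\exp(-n^{7/16}/2)$, some $K(o)$ is empty and has volume at least
\[
\frac V2=\frac{\Phi_d(x)}{16n}\geq\frac{\Phi_d(\ln n)}{64n}.
\]
This completes the proof of Theorem~\ref{thm:random}.

\section{Approximating the maximum light convex body}\label{sec:alg}

In this section $d$ is fixed, and implied constants may depend on it. We work in the real RAM model with the floor function. As in~\cite{DHT}, we guess a linear map that makes the optimal body fat and then search a grid. The saving comes from guessing shears instead of rotations, each only to the precision that the side lengths require.

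\subsection{A short list of linear maps}

\begin{lemma}\label{lem:frames}
For $0<V\leq1$, one can list in $O(V^{1-d})$ time a family of $O(V^{1-d})$ matrices $A$, each with $|\det A|=\Theta(1/V)$ and $\|A^{-1}\|=O(1)$, with the following property. Every convex body $K\subseteq Q$ with $V\leq\vol(K)\leq2V$ satisfies $\diam(AK)=O(1)$ for some $A$ in the list.
\end{lemma}

\begin{proof}
By John's theorem, $K$ lies in a translate of an ellipsoid $MB$ with $\|M\|=O(1)$ and $|\det M|=\Theta(V)$. Take the Cholesky factorization of $MM^T$ with diagonal pivoting, and round the diagonal factor up to powers of two. After permuting the coordinates, this gives $MB\subseteq LDB$. Here $L$ is unit lower triangular with entries in $[-1,1]$, and $D=\mathrm{diag}(b_1,\dots,b_d)$, where the $b_i$ are powers of two with
\begin{equation}\label{eq:b}
O(1)\geq b_1\geq\dots\geq b_d,\qquad b_1\cdots b_d=\Theta(V).
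\end{equation}
Subtracting integer multiples of earlier rows from later rows, write $D^{-1}LD=ZU$. Both factors are unit lower triangular, $Z$ is integral, and $U$ has entries in $[0,1]$. Put $A=(DZ)^{-1}$. Then $ALD=U$, so $\diam(AK)=O(1)$.

The matrix $DZD^{-1}=L\,(DU^{-1}D^{-1})$ has bounded entries, because $U^{-1}$ does and $b_i\leq b_j$ for $i>j$. Hence
\begin{equation}\label{eq:Z}
|Z_{ij}|=O(b_j/b_i)\qquad(i>j).
\end{equation}
List all matrices $(DZ)^{-1}$ satisfying~\eqref{eq:b} and~\eqref{eq:Z}, for all permutations of the coordinates. Each has determinant $\Theta(1/V)$ in absolute value and a bounded inverse. For a given $D$, the number of choices of $Z$ is of order at most
\[
\prod_{j<i}\frac{b_j}{b_i}=\prod_{i=1}^db_i^{\,d+1-2i}=\Theta(V^{1-d})\prod_{i=1}^{d-1}b_i^{\,2(d-i)}.
\]
The numbers $b_1,\dots,b_{d-1}$ leave $O(1)$ choices for $b_d$. The sum of the last product over all bounded powers of two $b_1,\dots,b_{d-1}$ is $O(1)$.
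\end{proof}

\subsection{The algorithm}

Cut $Q$ by parallel hyperplanes through every $(k+1)$-st point, in the order of the first coordinate. This gives at most $n/(k+1)+1$ slabs, all $k$-light, so $v(S,k)\geq(k+1)/(2n)$. Let $c$ be a large integer constant and put $r=\lceil c/\eps\rceil$. The \emph{cells} are the half-open cells of the grid $\frac1r\ZZ^d$.

\medskip\noindent Algorithm {\bf A}. For every power of two $V\in[(k+1)/(4n),1]$ and every matrix $A$ in the list of Lemma~\ref{lem:frames}:
\begin{enumerate}\itemsep1pt
\item[{\sc Step 1.}] Count the points of $AS$ in each nonempty cell.
\item[{\sc Step 2.}] For every $z\in\ZZ^d$ such that $z+[0,1]^d$ meets $AQ$, enumerate the convex polytopes $P$ with vertices in $\frac1r\ZZ^d\cap(z+[-c,c]^d)$.
\item[{\sc Step 3.}] Accept $A^{-1}P$ if $P\subseteq AQ$ and the cells meeting $P$ hold at most $k$ points in total.
\end{enumerate}
Return an accepted polytope of maximum volume.

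\paragraph{Approximation ratio.}
Every accepted polytope is $k$-light and lies in $Q$. Let $K\subseteq Q$ be $k$-light with $\vol(K)\geq(1-\eps/2)\,v(S,k)$. For a suitable pair $(V,A)$, the body $AK$ has diameter $O(1)$ and volume $\Omega(1)$.

Put $h=\sqrt d/r$, and let $K_j$ be the set of points of $AK$ at distance at least $jh$ from its boundary. Let $P$ be the convex hull of the grid points in $K_2$. Cells have diameter $h$, so $K_3\subseteq P\subseteq K_2$, and every cell meeting $P$ lies in the interior of $AK$. For large $c$, the polytope $P$ is therefore enumerated and accepted. Since $AK$ has surface area $O(1)$, we have $\vol(AK)-\vol(P)=O(1/r)$. This is at most $\frac\eps2\vol(AK)$ for large $c$, so the output has volume at least $(1-\eps)\,v(S,k)$.

\paragraph{Time analysis.}
The parallelotope $AQ$ has volume $O(1/V)$, and it contains a ball of radius $\Omega(1)$ because $A^{-1}$ is bounded. So it meets $O(1/V)=O(n)$ unit cubes. These can be listed one coordinate at a time, using linear programs of constant size.

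By Andrews' theorem~\cite{An63}, a convex lattice polytope of volume $W>0$ has $O(W^{(d-1)/(d+1)})$ vertices. Hence, as in~\cite{DHT}, Step~2 examines $E=\exp(O(r^{d(d-1)/(d+1)}\log r))$ candidates per cube, each in time polynomial in $r$. Cell indices are integers of size $(rn)^{O(1)}$, so all counts for one matrix can be computed and looked up together by radix sorting.

One matrix thus takes $E^{O(1)}n$ time. The total number of matrices is $\sum_VO(V^{1-d})=O((n/(k+1))^{d-1})$. This proves Theorem~\ref{thm:alg}.

\section{Conclusions}\label{sec:conclusion}

The base $2$ has the same origin in both bounds. In a ball of volume $2^d/n$, cutting off all the points becomes expensive, and the points responsible lie at $1/\sqrt2$ times the radius. There are about $2^{d/2}$ of them. An inscribed polytope with about $2^{d/2}$ vertices, up to polynomial factors, just reaches these points. By Macbeath's theorem, no other shape is harder to approximate from inside. The location of the hole adds only $O(d\ln n)$ to the exponent in Lemma~\ref{lem:witness}, which is negligible until $\ln n$ is about $2^{d/2}$.

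\paragraph{Open questions.}
\begin{itemize}
\item[(1)] Does $n\,v_d(n)$ tend to infinity for fixed $d$? Our lower bound does not grow with $n$.
\item[(2)] Can the factor $d^3$ be removed, giving $v_d(n)=\Theta(2^d/n)$ for $(2d)^{2d}\leq n\leq\exp(2^{d/2})$?
\item[(3)] How does $v_d(n)$ behave for $n<(2d)^{2d}$, where the shape of the cube may matter?
\item[(4)] For $k=0$, is there a constant-factor approximation running in $O(n^{d-\gamma})$ time for some $\gamma>0$?
\end{itemize}

\end{document}
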